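\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\KK}{\mathbb K}
\newcommand{\pp}{\mathfrak p}
\newcommand{\JW}{{}^p\mathrm{JW}}
\newcommand{\bx}{\mathbf x}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\pa}[1]{\langle #1,\alpha^\vee\rangle}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\title{$p$-Jones--Wenzl idempotents in higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
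\begin{abstract}
For any root system and any prime $p$ we give a recursive formula for idempotents on tensor products of fundamental tilting modules. We prove that they can be reduced modulo $p$ and that, for an explicit infinite family of highest weights, they project onto the top indecomposable summand. In type $A$ this holds at every root of unity over every field. For $SL_2$ we recover the $p$- and $(\ell,p)$-Jones--Wenzl idempotents. For $SL_3$ the family contains every weight $(a-1,b-1)$ such that $a$ and $b$ have equally many $p$-adic digits. We also determine, for every realization of a universal Coxeter group, exactly when juxtaposed $p$-Jones--Wenzl idempotents give an indecomposable Soergel bimodule. This was expected always to happen; it fails for every $p$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{From characters to idempotents}
Indecomposable tilting modules and Soergel bimodules are defined as top summands of large tensor products. Their characters tell us their size, but to compute with their morphisms one needs the idempotents that cut them out. Formulas for these idempotents are much scarcer than character formulas.

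\subsection{The $SL_2$ case}
Burrull, Libedinsky and Sentinelli \cite{BLS} built an idempotent in the rational Temperley--Lieb algebra on $n$ strands from ordinary Jones--Wenzl projectors, following the $p$-adic digits of $n+1$. Their main theorem says that its denominators are prime to $p$. Its reduction projects onto the top tilting module for $SL_2$, or equivalently onto an indecomposable object of the $\tilde A_1$ Hecke category.

The strongest versions known to us are those of Martin and Spencer \cite{MS} and of Sutton, Tubbenhauer, Wedrich and Zhu \cite{STWZ}, which allow any field and any quantum parameter. The case of characteristic zero goes back to Goodman and Wenzl \cite{GW}; see \cite{OR,MSS} for later work. All these results concern rank one. Tubbenhauer and Wedrich \cite{TW} proposed finding analogues for $SL_N$. The explicit projectors we know of in higher rank are the clasps \cite{El,MS2,Bo,BW}, which project onto simple Weyl modules.

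\subsection{Beyond $SL_2$}
We extend the theorem of \cite{BLS} in both of its interpretations.

Our main result, Theorem \ref{main}, concerns tilting modules. It holds for all types and all primes, and in type $A$ for all roots of unity over all fields. In type $A_1$ it gives the projectors of \cite{BLS,MS,STWZ}. Corollary \ref{families} lists weights to which it applies. For $SL_3$ they make up a proportion of at least $(1-1/p)^2$ of the weights $(a-1,b-1)$ with $0<a,b<p^r$, for every $r$. For quantum $SL_3$ at a complex root of unity they have density one.

Theorem \ref{universal} concerns Hecke categories and settles item (5) of \cite[\S1.3]{BLS}. That item asks for the idempotents for every realization of $\tilde A_1$. Symmetric realizations are treated in \cite{MS}, where the general answer is predicted but not proved; we prove it. The same item expects that juxtaposing these idempotents gives the indecomposable objects for all universal Coxeter groups. We show that this is true precisely for the words that avoid a pattern we call a zigzag. Zigzags occur for every $p$.

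\subsection{Perspectives}
Two problems remain open.
\begin{enumerate}
\item In rank at least two we do not reach all weights. For $SL_3$ the missing ones include the strips along the walls of the dominant chamber, where even the characters are not known in general.
\item For a word with a zigzag we exhibit an unwanted summand, but we do not find the primitive idempotent.
\end{enumerate}

\subsection{Acknowledgement of earlier ideas}
The shape of the recursion and the word ``Adam'' come from \cite{BLS}. The tilting characters in Corollary \ref{families} are accessible through Donkin's tensor product formula \cite{Do93}; our contribution is the idempotents. The proof of Proposition \ref{free} adapts Andersen's argument on translation out of a wall (see \cite[II.E.11]{Ja}). Section \ref{hecke} uses Hazi's cyclotomic factors \cite{Ha}, and Lemma \ref{poles} is a two-colored version of the evaluable idempotents of \cite{GW}.

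\section{Definition of the $p$-Jones--Wenzl idempotents}

\subsection{The generic category}\label{setup}
Let $\Phi$ be an irreducible root system with weight lattice $X$, root lattice $Q$, Weyl group $W$ and fundamental weights $\omega_j$. Fix a $W$-invariant norm. Put $\rho=\sum\omega_j$ and let $X^{++}$ be the set of regular dominant weights. \emph{Modules are labelled by their highest weight plus $\rho$.}

Fix a field $\Bbbk$ of characteristic $p\ge0$ and $\zeta\in\Bbbk^\times$. We assume that
\[
\zeta=1\qquad\text{or}\qquad\Phi\text{ is of type }A.
\]
Let $\ell$ be the least positive integer with $1+\zeta^2+\dots+\zeta^{2\ell-2}=0$. We assume that it exists, as otherwise the theory is semisimple. Put
\[
d_0=1,\qquad d_1=\ell,\qquad d_{i+1}=pd_i\quad(i\ge1).
\]
Thus $d_i=p^i$ if $\zeta=1$, and $d_2=0$ if $p=0$. The \emph{digits} of a positive integer are the coefficients of its expansion $\sum a_id_i$ with $0\le a_i<d_{i+1}/d_i$. If $p=0$ there are only $a_0$ and $a_1$, and $a_1$ is unbounded.

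Let $\pp$ be the kernel of $\Z[v^{\pm1}]\to\Bbbk$, $v\mapsto\zeta$. Let $\OO$ be the completion of $\Z[v^{\pm1}]_\pp$ and $\KK$ its fraction field. We consider type 1 modules for Lusztig's quantum group of $\Phi$ over $\OO$, $\KK$ and $\Bbbk$. For $\zeta=1$ the last are the modules of the simply connected algebraic group. We follow the conventions of \cite{JaQ}; in particular $v_\alpha=v^{(\alpha,\alpha)/2}$ and
\[
\Delta(E_\alpha)=E_\alpha\otimes1+K_\alpha\otimes E_\alpha,\qquad
\Delta(F_\alpha)=F_\alpha\otimes K_\alpha^{-1}+1\otimes F_\alpha .
\]

Over $\KK$ the finite-dimensional modules are semisimple. For $x\in X^{++}$ let $V(x)$ be the simple module generated by a vector $h_x$ of highest weight $x-\rho$, and let $\chi(x)$ be its character. Let $T(x)$ be the indecomposable tilting module over $\OO$ with the same highest weight. The \emph{constituents} of an $\OO$-free module are the simple summands of its extension to $\KK$. For a dominant weight $\nu=\sum n_j\omega_j$ put
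\[
L_\nu=\bigotimes_jT(\rho+\omega_j)^{\otimes n_j}.
\]
In type $A$ this is a tensor product of exterior powers of the natural module. The weights of $L_\nu$ have norm at most $|\nu|$. For $\xi\in W\nu$ the $\xi$-weight space has rank one, and we fix a generator $b_\xi$. Extension of scalars to $\KK$ is omitted from the notation.

\subsection{Clasps}
Write $z_u$ for the projector onto the $V(u)$-isotypic part of a module over $\KK$. The \emph{clasp} is $z_x$ acting on $L_{x-\rho}$. In type $A_1$ it is the Jones--Wenzl projector. For $y\in X^{++}$ and $\xi\in X$ put
\begin{equation}\label{c}
c(y,\xi)=\prod_{\alpha>0,\ \pa{\xi}<0}
\frac{v_\alpha^{2\pa{y+\xi}}-1}{v_\alpha^{2\pa{y}}-1}.
\end{equation}

\begin{prop}\label{extremal}
Let $\xi\in W\nu$, and suppose that $y$ and $u=y+\xi$ lie in $X^{++}$. Then $V(u)$ occurs exactly once in $V(y)\otimes L_\nu$, and the coefficient of $h_y\otimes b_\xi$ in $z_u(h_y\otimes b_\xi)$ is $c(y,\xi)$.
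\end{prop}

Up to normalization this is the formula conjectured in \cite{El,Bo} and proved in types $A$, $C_2$ and $G_2$ in \cite{MS2,Bo,BW}. At $v=1$ it is a case of a determinant formula of Jantzen \cite[Kap.~5]{JaM}. We give a uniform proof in Section \ref{coef}.

It follows that there are unique morphisms
\begin{align*}
\pi_{y,\xi}&\colon V(y)\otimes L_\nu\to V(u),& h_y\otimes b_\xi&\mapsto h_u,\\
\iota_{y,\xi}&\colon V(u)\to V(y)\otimes L_\nu,& h_u&\mapsto h_y\otimes b_\xi+\cdots,
\end{align*}
where the omitted terms have lower weight in the first factor, and that
\begin{equation}\label{z}
z_u=c(y,\xi)\,\iota_{y,\xi}\pi_{y,\xi},\qquad \pi_{y,\xi}\iota_{y,\xi}=c(y,\xi)^{-1}\id .
\end{equation}

\subsection{Definition of the projectors}
Put $G_i=W\ltimes d_{i+1}Q$. This is the reflection group of the hyperplanes $\pa{\cdot}\in d_{i+1}\Z$, which we call \emph{$i$-walls}.

\begin{defn}
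Let $x\in X^{++}\cap d_iX$, let $\nu\in d_iX$ be dominant, and put $x'=x+\nu$. We call $x\to x'$ a \emph{step of level $i$} if no $i$-wall strictly separates $x$ from $x'$. The step is
\begin{itemize}
\item \emph{free} if every $i$-wall through $x'$ passes through $x$;
\item \emph{special} if $x\in d_{i+1}X$ and $\pa{\nu}<d_{i+1}$ for all simple roots $\alpha$.
\end{itemize}
An \emph{Adam} is an $x\in X^{++}$ with $\ch T(x)=\chi(x)$. A \emph{lineage} of $x_n$ is a sequence $\bx=(x_0,\dots,x_n)$, with levels $i_1\ge\dots\ge i_n$, such that $x_0$ is an Adam and $x_{t-1}\to x_t$ is a step of level $i_t$. It is \emph{admissible} if every step is free or special.
\end{defn}

Given a lineage, put $\nu_t=x_t-x_{t-1}$ and
\[
L_\bx=L_{x_0-\rho}\otimes L_{\nu_1}\otimes\dots\otimes L_{\nu_n}.
\]
This is a tensor product of fundamental tilting modules, with top summand $T(x_n)$. A \emph{path} is a sequence $\gamma=(y_0,\dots,y_n)$ in $X^{++}$ with
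\[
y_0=x_0,\qquad y_t-y_{t-1}\in W\nu_t,\qquad y_t\in G_{i_t}x_t .
\]
Paths replace the choices of signs in \cite{BLS}.

We attach to each path a scalar $c_\gamma$ and morphisms $\pi_\gamma\colon L_\bx\to V(y_n)$ and $\iota_\gamma\colon V(y_n)\to L_\bx$. For $n=0$ we take $c_\gamma=1$ and factor the clasp as $\iota_\gamma\pi_\gamma$. If $\gamma$ ends at $y$ and $\gamma'$ is obtained by appending $y+\xi$, we put
\[
c_{\gamma'}=c(y,\xi)\,c_\gamma,\qquad
\pi_{\gamma'}=\pi_{y,\xi}\circ(\pi_\gamma\otimes\id),\qquad
\iota_{\gamma'}=(\iota_\gamma\otimes\id)\circ\iota_{y,\xi}.
\]
The \emph{generic $p$-Jones--Wenzl idempotent} is the sum over all paths
\begin{equation}\label{def}
\JW_\bx^\KK=\sum_\gamma c_\gamma\,\iota_\gamma\pi_\gamma .
\end{equation}

\begin{thm}\label{main}
For every lineage $\bx$, the morphism $\JW^\KK_\bx$ is an idempotent and preserves the $\OO$-lattice $L_\bx$. If $\bx$ is admissible, its image in $L_\bx$ is isomorphic to $T(x_n)$.
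\end{thm}

\begin{defn}
The \emph{$p$-Jones--Wenzl projector} $\JW_\bx$ is the endomorphism of $L_\bx\otimes_\OO\Bbbk$ induced by $\JW_\bx^\KK$.
\end{defn}

For admissible $\bx$ it is thus a primitive idempotent, projecting onto the indecomposable tilting module of highest weight $x_n-\rho$.

\begin{cor}\label{families}
The following $x\in X^{++}$ have an explicit admissible lineage, so that \eqref{def} gives a projector onto $T(x)$.
\begin{enumerate}
\item In any type, $x=x_0+\sum_{i<r}d_i\mu_i$. Here $x_0\in d_rX$ is an Adam, for instance $d_r\rho$, and the $\mu_i$ are dominant weights with $d_i\pa{\mu_i}\le d_{i+1}$ for all $\alpha>0$, strictly so for $\alpha$ simple.
\item In type $A_1$, every $x$.
\item In type $A_2$, every $x=a\omega_1+b\omega_2$ such that $a$ and $b$ have the same number of digits.
\end{enumerate}
\end{cor}

\begin{rem}
In type $A$ the module $L_\bx$ is defined over $\Z[v^{\pm1}]$, and the theorem says that no matrix entry of \eqref{def} has its reduced denominator in $\pp$. When $\zeta=1$ we may set $v=1$, where the isotypic projectors have no pole. Each factor of \eqref{c} then becomes $\pa{y+\xi}/\pa{y}$.
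\end{rem}

\begin{exa}[Rank one]
Identify $X$ with $\Z$, and let $x_0,x_1,\dots$ be the partial sums of the digit expansion of $x$, starting from the top. A step of size $m$ sends $y$ to $y\pm m$. At $v=1$ the coefficients are $1$ and $(y-m)/y$. This is the recursion of \cite{BLS}; their sign $(-1)^m$ comes from the normalization of cups and caps.
\end{exa}

\begin{exa}[$SL_3$ with $p=3$]
Write $(a,b)$ for $a\omega_1+b\omega_2$. The lineage $(3,3)\to(5,4)\to(5,5)$ consists of a special step and a free step, both of level $0$. Its eight paths and their coefficients at $v=1$ are
\[
\begin{array}{c|cccccccc}
y_1&(5,4)&(5,4)&(1,6)&(1,6)&(6,2)&(6,2)&(2,1)&(2,1)\\
y_2&(5,5)&(4,4)&(1,7)&(2,5)&(7,1)&(5,2)&(2,2)&(1,1)\\ \hline
c_\gamma&1&32/45&1/3&5/18&1/3&35/72&1/9&1/27
\end{array}
\]
The sum \eqref{def} has no $3$ in its denominators. It projects onto the tilting module of highest weight $(4,4)$, which has dimension $324$.
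\end{exa}

\section{Some properties of the $p$-Jones--Wenzl projectors}

\subsection{The coefficients}\label{coef}
The following proof uses restriction to Verma submodules, as in the construction of the dynamical Weyl group by Etingof and Varchenko \cite{EV}.

\begin{proof}[Proof of Proposition \ref{extremal}]
For any $y\in X$ let $M(y)$ be the Verma module over $\KK$ generated by a vector $h$ of weight $y-\rho$. Put $N=M(y)\otimes L_\nu$, $b=b_\xi$ and $u=y+\xi$. Let $z$ be the projection onto the generalized eigenspace for the central character of $M(u)$. Call $y$ \emph{good} if $y+\eta\notin Wu$ for every weight $\eta>\xi$ of $L_\nu$. This holds if $u$ is dominant, and also if $y$ is far from all root hyperplanes.

Let $y$ be good. The module $N$ is filtered by the $M(y+\eta)$, so $zN$ has dimension one in weight $u-\rho$ and vanishes in all higher weights. Also $N=(h\otimes L_\nu)\oplus\sum F_\alpha N$, the sum being over simple roots. Hence in weight $u-\rho$ the kernel of $z$ is $\sum F_\alpha N$, and $z(h\otimes b)$ is the only singular vector of this weight in $h\otimes b+\sum F_\alpha N$. Let $\tilde c(y,\xi)$ be its coefficient on $h\otimes b$.

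Identify $M(y)$ with the negative part of the quantum group. The singular vector is then the solution of a linear system whose entries are Laurent polynomials in the $v^{\pa{y}}$. The system has a unique solution at each good $y$, and these points are Zariski dense. By Cramer's rule $\tilde c(y,\xi)$ is given by one rational function, regular at all good $y$.

Clearly $\tilde c(y,\nu)=1=c(y,\nu)$. Let $s$ be the reflection in a simple root $\alpha$ with $m=\pa{\xi}>0$. Put $n=\pa{y}$, $q=v_\alpha$, $F=F_\alpha$ and $[k]=(q^k-q^{-k})/(q-q^{-1})$. We claim that for $y$ deep in the dominant chamber
\begin{equation}\label{reflect}
\tilde c(sy,s\xi)=q^{-m}\frac{[n+m]}{[n]}\,\tilde c(y,\xi).
\end{equation}
The function $c$ satisfies the same identity, because $s$ permutes the positive roots other than $\alpha$. So the claim implies $\tilde c=c$, by induction downwards from $\xi=\nu$.

The vector $h'=F^{(n)}h$ generates $M(sy)\subset M(y)$. Since $\xi+j\alpha$ is not a weight of $L_\nu$ for $j>0$, we have $b'=F^{(m)}b\ne0$ and $F^{(m+1)}b=0$. From $\Delta(F^{(r)})=\sum_{i+j=r}q^{ij}F^{(i)}\otimes F^{(j)}K_\alpha^{-i}$ we get
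\[
F^{(n+m)}(h\otimes b)=\sum_{k=0}^mt_k,\qquad t_k=q^{-k(n+k)}F^{(n+k)}h\otimes F^{(m-k)}b .
\]
Each $t_k$ lies in $N'=M(sy)\otimes L_\nu$, and $t_0=h'\otimes b'$. Put $t_{m+1}=0$. Applying $F$ to $F^{(n+k)}h\otimes F^{(m-k-1)}b$ gives
\[
[m-k]\,t_k\equiv-q^{n+m-1}[n+k+1]\,t_{k+1}\pmod{FN'}.
\]
As $[n+m]=q^{m-k}[n+k]+q^{-n-k}[m-k]$, it follows that
\[
[n+m]\,t_k\equiv q^{m-k}[n+k]\,t_k-q^{m-k-1}[n+k+1]\,t_{k+1}.
\]
We sum over $k$ and apply $z$, which kills $FN'$ in weight $su-\rho$. This yields
\[
[n+m]\,F^{(n+m)}z(h\otimes b)=q^m[n]\,z(h'\otimes b').
\]
Compare the coefficients of $h'\otimes b'$. A term of $z(h\otimes b)$ contributes only if its second factor has weight $\xi+j\alpha$ with $j\ge0$, and this forces $j=0$. We obtain \eqref{reflect}.

Finally let $y,u\in X^{++}$. On the quotient $V(y)\otimes L_\nu$ of $N$ the operator $z$ acts as $z_u$, which gives the coefficient. It is non-zero, so $V(u)$ occurs. The multiplicity is at most the dimension of the $\xi$-weight space of $L_\nu$, which is one.
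\end{proof}

\subsection{Orthogonality and absorption}
For $\Omega\subset X$ put $\pr_\Omega=\sum_{u\in\Omega\cap X^{++}}z_u$. We write $G_x$ for the stabilizer of $x$ in a group $G$. The next fact is standard; compare \cite[II.7.7]{Ja}.

\begin{lem}\label{distance}
Let $G=G_i$, and suppose that no $i$-wall strictly separates $x$ from $x'$. Then the points of $Gx'$ closest to $x$ are those of $G_xx'$.
\end{lem}
\begin{proof}
No wall strictly separates a closest point from $x$, since reflecting would bring it closer. So that point, like $x'$, lies in a closed chamber of $G$ containing $x$. These chambers are permuted transitively by $G_x$, and each meets $Gx'$ once.
\end{proof}

\begin{lem}\label{children}
Let $x\to x'=x+\nu$ be a step of level $i$. Put $G=G_i$ and $\Omega'=Gx'$. For $y=gx\in X^{++}$ with $g\in G$, put $C(y)=gG_xx'$. Then $C(y)=(y+W\nu)\cap\Omega'$, this set consists of dominant weights, and
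\[
\pr_{\Omega'}(V(y)\otimes L_\nu)\cong\bigoplus_{u\in C(y)\cap X^{++}}V(u).
\]
\end{lem}
\begin{proof}
The linear parts of elements of $G$ lie in $W$, so $C(y)\subset y+W\nu$. By Lemma \ref{distance} all other points of $\Omega'$ are at distance greater than $|\nu|$ from $y$. If $V(u)$ occurs in $V(y)\otimes L_\nu$, then $u-y$ is a weight of $L_\nu$, so $|u-y|\le|\nu|$. Each point of $C(y)$ shares a closed chamber with $y$ and is therefore dominant. Proposition \ref{extremal} gives the multiplicities.
\end{proof}

\begin{prop}\label{absorption}
The summands of \eqref{def} are mutually orthogonal idempotents. If $n\ge1$ and $\bx^-=(x_0,\dots,x_{n-1})$, then
\[
\JW_\bx^\KK=\pr_{G_{i_n}x_n}\circ(\JW^\KK_{\bx^-}\otimes\id).
\]
\end{prop}
\begin{proof}
By induction, \eqref{z} and Schur's lemma, $\pi_\gamma\iota_{\gamma'}$ is $c_\gamma^{-1}\id$ for $\gamma=\gamma'$ and zero otherwise. This is the first assertion. Let $\gamma$ be a path of $\bx^-$ ending at $y$. As the levels do not increase, $y\in G_{i_n}x_{n-1}$. By Lemma \ref{children} and \eqref{z}, the projector $\pr_{G_{i_n}x_n}$ acts on $V(y)\otimes L_{\nu_n}$ as $\sum c(y,\xi)\iota_{y,\xi}\pi_{y,\xi}$, summed over the ways to extend $\gamma$. Compose with $c_\gamma\iota_\gamma\otimes\id$ and $\pi_\gamma\otimes\id$, and sum over $\gamma$.
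\end{proof}

\section{The category of tilting modules}

\subsection{Known results}\label{known}
We use three results from the literature. In type $A$ the references are phrased in terms of quantum $GL_N$ and $q$-Schur algebras, with $q=\zeta^2$.

\smallskip\noindent\textbf{(T) Tilting theory} (\cite[II.E]{Ja}, \cite{Do98}, \cite[Ch.~27]{Lu}, \cite[\S4]{Ro}). Tilting modules over $\OO$ are closed under tensor products, duals and summands. Each is a direct sum of modules $T(x)$, with multiplicities determined by its character. The module $T(x)\otimes\Bbbk$ is indecomposable. The constituents of $T(x)$ are $V(x)$, once, and some $V(u)$ with $u<x$.

\smallskip\noindent\textbf{(L) Linkage} (\cite{Do80}, \cite[II.7.2]{Ja}; \cite{Cox,Do98} in type $A$). If $x\in X^{++}\cap d_iX$, then the labels of the block of $x$ over $\Bbbk$ lie in $G_ix$.

\smallskip\noindent\textbf{(D) Donkin's formula} (\cite[\S2]{Do93}, \cite[II.11, II.E.9]{Ja}; \cite[Ch.~3]{Do98} in type $A$). The Steinberg module $T(\ell\rho)\otimes\Bbbk$ has character $\chi(\ell\rho)$ and is projective over the Frobenius kernel. Let $\nu$ be dominant with $\pa{\nu}<\ell$ for all simple $\alpha$. The indecomposable projective $X$-graded module of the Frobenius kernel with highest weight $(\ell-1)\rho+\nu$ has character $\chi(\ell\rho)f$, where $f$ is $W$-invariant with non-negative coefficients. If this module is the restriction of $T(\ell\rho+\nu)\otimes\Bbbk$, then for all $y\in X^{++}$
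\begin{equation}\label{donkin}
\ch T(\ell y+\nu)=\ch T(\ell\rho+\nu)\cdot(\ch\overline T(y))^{[\ell]} .
\end{equation}
Here $\overline T(y)$ is the tilting module of the algebraic group over $\Bbbk$, and $[\ell]$ multiplies weights by $\ell$.

\begin{lem}\label{block}
Let $x\in X^{++}\cap d_iX$.
\begin{enumerate}
\item The projector $\pr_{G_ix}$ preserves every tilting module over $\OO$.
\item If $x=d_i\rho$, or if no $i$-wall strictly separates $0$ from $x$, then $x$ is an Adam.
\end{enumerate}
\end{lem}
\begin{proof}
We have $G_ix\subset d_iX$. By (T) and (L), the projector acts on each $T(y)$ as $0$ or as $1$, which gives (1). A constituent $V(u)$ of $T(x)$ with $u\neq x$ satisfies $u\in G_ix$ and $|u|<|x|$. This is impossible if $x=d_i\rho$, the shortest element of $X^{++}\cap d_iX$. In the other case it contradicts Lemma \ref{distance} for the points $0$ and $x$.
\end{proof}

\subsection{Free and special steps}
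Fix a step $x\to x'=x+\nu$ of level $i$, with the notation of Lemma \ref{children}. By Lemma \ref{block} the functors
\[
\Theta=\pr_{Gx'}(-\otimes L_\nu),\qquad\Theta^*=\pr_{Gx}(-\otimes L_\nu^*)
\]
preserve tilting modules over $\OO$. By (L) all constituents of $T(x)$ have labels in $Gx$, so Lemma \ref{children} applies to each of them.

\begin{prop}\label{free}
If the step is free, then $\Theta T(x)\cong T(x')$.
\end{prop}
\begin{proof}
Let $y\in Gx\cap X^{++}$ and $u\in C(y)$. Every $i$-wall through $u$ passes through $y$. Hence $u\in X^{++}$ and $G_u\subset G_y$. By Lemma \ref{distance}, $y$ is the only point of $Gx$ within distance $|\nu|$ of $u$. So the sets $C(y)$ are disjoint. Moreover $\Theta^*V(u)\cong V(y)$, by Proposition \ref{extremal} applied to $L_\nu^*\cong L_{-w_0\nu}$. All the $C(y)$ have the same size $N$, so (T) gives $\Theta^*\Theta T(x)\cong T(x)^{\oplus N}$.

Comparing highest weights, we may write $\Theta T(x)=T(x')\oplus M$. Suppose that $M\ne0$. Then $\Theta^*M$ is a non-zero summand of $T(x)^{\oplus N}$, so it has $V(x)$ as a constituent. Therefore the set
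\[
S=\{u\in C(x): V(u)\text{ is a constituent of }M\}
\]
is not empty. Each $V(u)$ with $u\in C(x)$ occurs once in $\Theta T(x)$, so $x'\notin S$.

Let $e\in\End(T(x)\otimes L_\nu)$ be the projector onto $M$. It is defined over $\OO$, and it acts on the submodule $V(x)\otimes L_\nu$ as $\sum_{u\in S}z_u$. Choose $u=x+\xi$ maximal in $S$, and scale $h_x$ so that it generates the top weight space of $T(x)$. For weight reasons $e(h_x\otimes b_\xi)=z_u(h_x\otimes b_\xi)$. Proposition \ref{extremal} now shows that $c(x,\xi)\in\OO$.

We show that this is false. Let $n$ be a positive multiple of $d_i$, and put $t=v_\alpha^{2d_i}$. Then
\[
(v_\alpha^{2n}-1)/(t-1)=1+t+\dots+t^{n/d_i-1}
\]
is a unit of $\OO$ if and only if $n\notin d_{i+1}\Z$. Divide each numerator and each denominator of $c(x,\xi)$ by the corresponding $t-1$. All numerators become units, because an $i$-wall through $u$ contains $x$, so that its root is orthogonal to $\xi$.

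Consider now the root system $\Phi_x=\{\alpha:\pa{x}\in d_{i+1}\Z\}$. The weight $\xi$ is conjugate to $\nu$ under its Weyl group, and $\xi\ne\nu$. As $\nu$ is dominant, $\pa{\xi}<0$ for some positive $\alpha\in\Phi_x$. The denominator attached to this $\alpha$ is not a unit. Thus $c(x,\xi)\notin\OO$, a contradiction.
\end{proof}

\begin{prop}\label{special}
If the step is special, then $\Theta T(x)\cong T(x')$.
\end{prop}
\begin{proof}
Put $s(\nu)=\sum_{\xi\in W\nu}e^\xi$. Since $x\in d_{i+1}X$, we have $C(y)=y+W\nu$. Lemma \ref{children} and Weyl's character formula give $\ch\Theta T(x)=s(\nu)\ch T(x)$. By (T) it suffices to check the identity $\ch T(x')=s(\nu)\ch T(x)$, which is a known consequence of (D). We recall the argument.

Let $i=0$ and first take $x=\ell\rho$. The reduction of $\Theta T(\ell\rho)$ is projective over the Frobenius kernel, with highest weight $(\ell-1)\rho+\nu$. So it has the projective module of (D) as a summand, and $s(\nu)-f$ has non-negative coefficients. As $f$ is $W$-invariant, $f=s(\nu)$. Hence $\Theta T(\ell\rho)=T(\ell\rho+\nu)$ and \eqref{donkin} applies. Using \eqref{donkin} for $\nu$ and for $0$ gives the identity for every $x\in\ell X\cap X^{++}$.

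For $i\ge1$, formula \eqref{donkin} with $0$ in place of $\nu$ reduces the identity to the one for $x/\ell\to x'/\ell$. This is a special step of level $i-1$ for the algebraic group, and we conclude by induction.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
\begin{proof}
Idempotence is part of Proposition \ref{absorption}. For the rest we use induction on $n$. The module $T(x_0)$ is a summand of $L_{x_0-\rho}$. Its only constituent is $V(x_0)$, which occurs once in $L_{x_0-\rho}$. So the projector onto $T(x_0)$ is the clasp, and the case $n=0$ follows.

For $n\ge1$, Proposition \ref{absorption} writes $\JW_\bx^\KK$ as a product of two commuting idempotents. They preserve $L_\bx$, by Lemma \ref{block} and by induction. If $\bx$ is admissible, the image is $\Theta T(x_{n-1})$ by induction. This is $T(x_n)$ by Propositions \ref{free} and \ref{special}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{families}]
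In (1), add the terms $d_i\mu_i$ for $i=r-1,\dots,0$. Each addition is a special step of level $i$. Part (2) is a case of (1), since the leading term of $x$ is an Adam by Lemma \ref{block}.

In (3), let $(a_i,b_i)$ be the pairs of digits, with $a_r,b_r\ge1$, and put $B_i=d_{i+1}/d_i$ (or $B_i=\infty$ if $d_{i+1}=0$). We build $x$ for $i=r,\dots,0$ as follows. If $a_i+b_i\le B_i$, add $d_i(a_i,b_i)$. Otherwise add first $d_i(a_i,B_i-a_i)$ and then $d_i(0,a_i+b_i-B_i)$.

The first addition at level $r$ produces an Adam, by Lemma \ref{block}. The first addition at a level $i<r$ is a special step. Consider a second addition, measuring pairings in units of $d_i$ and ignoring the higher digits. The pairing with $\alpha_1^\vee$ is constant. The pairing with $\alpha_2^\vee$ moves from $B_i-a_i>0$ to $b_i<B_i$. The pairing with the highest coroot moves from $B_i$ to $a_i+b_i<2B_i$. So this is a free step.
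\end{proof}

\section{The Hecke category of a universal Coxeter group}\label{hecke}

This section is independent of the previous ones and has its own notation.

\subsection{The multicolored Temperley--Lieb category}
Let $S$ be a finite set and $A=\Z[\delta_{st}:s\ne t\in S]$. A \emph{word} is a sequence $w=s_0\cdots s_n$ in $S$ with distinct neighbours. Words are the reduced expressions of the non-trivial elements of the universal Coxeter group on $S$.

Morphisms between words are $A$-linear combinations of crossingless matchings whose regions are colored by $S$. A circle with $t$ inside and $s$ outside equals $-\delta_{st}$. The \emph{label} of a strand is the unordered pair of colors it separates. We write $\otimes$ for juxtaposition along a common letter, $\one$ for a one-letter word, a bar for the vertical flip, and $*$ for the duality given by rotation.

Fix a realization over a field $\Bbbk$, with Cartan matrix $(a_{st})$ and satisfying the usual Demazure surjectivity. Let $\pp$ be the kernel of $A\to\Bbbk$, $\delta_{st}\mapsto-a_{st}$. We use two results of Elias and Libedinsky \cite[\S\S2--3]{EL}. First, $\End(w)\otimes\Bbbk$ is the degree zero endomorphism ring of the Bott--Samelson object of $w$. Second, over $\Bbbk$ the word $w$ has a unique indecomposable summand whose idempotent has coefficient $1$ on the identity diagram. This \emph{top summand} corresponds to the indecomposable object $B_w$. All other summands are top summands of shorter words.

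Fix $s\ne t$ and consider the alternating words $sts\cdots$. Put $[h]=[h]_{st}$, where $[0]=0$, $[1]=1$ and $[h+1]_{st}=\delta_{st}[h]_{ts}-[h-1]_{st}$. Let $J_h$ be the Jones--Wenzl projector over $\operatorname{Frac}A$ on the word with $h$ \emph{letters}. The following facts can be found in \cite{Ha}.
\begin{itemize}
\item We have $[h]=\prod_{1<d\mid h}\theta_d$ with distinct irreducible $\theta_d\in A$. Here $\theta_2=\delta_{st}$, and for $d>2$ the element $\theta_d$ is the minimal polynomial of $4\cos^2(\pi/d)$ evaluated at $\delta_{st}\delta_{ts}$. If neither of $d,d'$ divides the other, then $\theta_d$ and $\theta_{d'}$ generate the unit ideal.
\item The denominators of $J_h$ are products of $[1],\dots,[h-1]$. Closing its last strand gives $-([h]/[h-1])J_{h-1}$.
\item The projector $J_h$ exists over an $A$-algebra if the quantum binomials $\prod_{j=1}^k[h-j]/[j]$, for $k<h$, are units in it.
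\end{itemize}

\subsection{The juxtaposed projectors}
By the first fact, the set
\[
D_{st}=\{1\}\cup\{d:\theta_d\in\pp\}=\{d_0<d_1<\cdots\}
\]
is totally ordered by divisibility. Given an alternating word $w=sts\cdots$, expand its number of letters as $\sum a_id_i$ with $0\le a_i<d_{i+1}/d_i$; there is no bound on $a_i$ if $d_i$ is the largest element. Let $m_0>\dots>m_g$ be the non-zero terms $a_id_i$. For a sequence $\varepsilon$ of $j\le g$ signs put $h(\varepsilon)=m_0+\varepsilon_1m_1+\dots+\varepsilon_jm_j$. For fixed $j$ these numbers are positive and distinct.

Following \cite{BLS}, put $p_\emptyset=J_{m_0}$ and $\lambda_\emptyset=1$. With $h=h(\varepsilon)$ and $m=m_{j+1}$, put
\begin{align*}
p_{\varepsilon+}&=J_{h+m}\circ(p_\varepsilon\otimes\id_m),&\lambda_{\varepsilon+}&=\lambda_\varepsilon,\\
p_{\varepsilon-}&=(\id\otimes\cap_m)\circ(p_\varepsilon\otimes\id_m),&\lambda_{\varepsilon-}&=(-1)^m\frac{[h-m]}{[h]}\lambda_\varepsilon .
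\end{align*}
Here $\id_m$ has $m$ strands and $\cap_m$ consists of $m$ nested caps. Define $U_\varepsilon=\lambda_\varepsilon\overline{p_\varepsilon}p_\varepsilon$ and $E_w=\sum_{\varepsilon\in\{\pm\}^g}U_\varepsilon$.

The partial trace formula gives $p_\varepsilon\overline{p_\varepsilon}=\lambda_\varepsilon^{-1}J_{h(\varepsilon)}$ by induction. So the $U_\varepsilon$ with $\varepsilon$ of a given length are orthogonal idempotents, with images isomorphic to those of the $J_{h(\varepsilon)}$. Closing the last $m$ strands gives
\begin{equation}\label{ptr}
U_{\varepsilon\pm}\longmapsto(-1)^m\frac{[h\pm m]}{[h]}\,U_\varepsilon .
\end{equation}

A general word is a juxtaposition $w=w_1\otimes\dots\otimes w_N$ of its maximal alternating subwords, which we call \emph{runs}. We put $E_w=E_{w_1}\otimes\dots\otimes E_{w_N}$. Its coefficient on the identity is $1$.

\begin{defn}
A \emph{fold of depth $d$} is a run $sts\cdots s$ with $2d-1$ letters, where $1<d\in D_{st}$. A \emph{zigzag} in $w=s_0\cdots s_n$ is a pair of midpoints $a<b$ of folds such that, for $0\le j\le b-a$, the letters $s_{a\pm j}$ and $s_{b\pm j}$ exist and
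\[
s_{a-j}=s_{a+j},\qquad s_{b-j}=s_{b+j}.
\]
\end{defn}

\begin{thm}\label{universal}
For every word $w$ the idempotent $E_w$ has coefficients in $A_\pp$. Its reduction to $\Bbbk$ projects onto $B_w$ if and only if $w$ has no zigzag. In particular it does so for every realization of the infinite dihedral group.
\end{thm}

\begin{exa}
Let all $a_{st}=-2$ and let $\Bbbk$ have characteristic $p$. Then $D_{st}=\{1,p,p^2,\dots\}$, and $E_w$ is the juxtaposition proposed in \cite[\S1.3]{BLS}. Let $Z$ consist of two runs of $p$ letters each. The word $Z\otimes Z^*\otimes Z$ has length $6p-5$ and contains a zigzag. For $p=2$ it is $w=stutstu$. Here $E_w$ is the identity, while straightening a snake diagram shows that $stu$ is a summand of $w$.
\end{exa}

We may take $\Bbbk$ to be the residue field of $A_\pp$. Indeed, the endomorphism ring of the reduction of $E_w$ is local exactly when the morphisms with identity coefficient $0$ form a nilpotent ideal, and this is unaffected by field extensions.

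\subsection{Two colors}
Call a morphism \emph{$d$-regular} if its coefficients lie in the discrete valuation ring $A_{(\theta_d)}$, whose residue field has characteristic zero.

\begin{lem}\label{poles}
Let $1<d\in D_{st}$ divide $m_0$, and let $m_j$ be the last term divisible by $d$. Let $\sigma\in\{\pm\}^j$, and let $\tau$ be a non-empty sequence of at most $g-j$ signs. Then $U_\sigma$ and $U_{\sigma,\tau}+U_{\sigma,-\tau}$ are $d$-regular, and $U_{\sigma,\tau}$ is not.
\end{lem}
\begin{proof}
The valuation of $[h]$ is $1$ if $d\mid h$ and $0$ otherwise. So $J_h$ is $d$-regular when $d\mid h$, by the binomial criterion. Only such $h$ occur in $p_\sigma$ and $\lambda_\sigma$. Hence $U_\sigma$ is $d$-regular. Being a non-zero idempotent, it is not divisible by $\theta_d$.

Put $h=h(\sigma)$. Since $m_{j+1}+\dots+m_g<d$, we have $h(\sigma,\tau)=h+c$ with $0<|c|<d$. By \eqref{ptr}, a partial trace of $U_{\sigma,\tau}$ equals $\pm([h+c]/[h])U_\sigma$. Thus $U_{\sigma,\tau}$ is not $d$-regular.

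If $d=2$, then $\tau$ has length one and $m_{j+1}=1$. The remaining assertion is then Wenzl's recursion $U_{\sigma+}+U_{\sigma-}=U_\sigma\otimes\id_1$.

Let $d>2$. Adjoin $q$ with $(q+q^{-1})^2=\delta_{st}\delta_{ts}$ and extend the valuation. The residue of $q^2$ is a primitive $d$-th root of unity. Multiply the Temperley--Lieb generators alternately by the units $-(q+q^{-1})/\delta_{st}$ and $-(q+q^{-1})/\delta_{ts}$. This identifies our algebra with the one-colored algebra of loop value $q+q^{-1}$. The latter has a central element $\mathsf z$, defined over $\Z[q^{\pm1}]$, that acts by $q^k+q^{-k}$ on summands of type $J_k$ \cite[Appendix A]{RS}.

Let $c\equiv c'\pmod 2$ and $|c|,|c'|<d$. The residue of $q^h$ is $\pm1$, and
\[
q^c+q^{-c}-q^{c'}-q^{-c'}=q^{-c}(q^{c+c'}-1)(q^{c-c'}-1).
\]
So the eigenvalues of $\mathsf z$ for $k=h+c$ and $k=h+c'$ have the same residue only if $c'=\pm c$.

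Now use induction on the length of $\tau$. Let $P$ be $U_\sigma$, with $c=0$, or a sum $U_{\sigma,\tau}+U_{\sigma,-\tau}$ already known to be $d$-regular. Let $m$ be the next term; in the second case $m<|c|$. The summands of $P\otimes\id_m$ have types $J_{h\pm(c+k)}$ with $k=-m,-m+2,\dots,m$, and $|c+k|<d$. For $k=m$ and for $k=-m$ the two types occur once each, and the projector onto them is one of the next sums to be treated. By the Chinese remainder theorem, this projector is $P\otimes\id_m$ times a polynomial in $\mathsf z$ with coefficients in the valuation ring. So it is $d$-regular.
\end{proof}

\begin{prop}\label{dihedral}
Theorem \ref{universal} holds for alternating words.
\end{prop}
\begin{proof}
The denominators of $E_w$ are products of the $\theta_d$. Let $\theta_d\in\pp$. If $d\mid m_0$, then $E_w$ is $d$-regular by Lemma \ref{poles}. Otherwise $w$ has fewer than $d$ letters and $\theta_d$ does not occur. Since $A$ is factorial, the coefficients lie in $A_\pp$.

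Let $\hat A$ be the completion of $A_\pp$; it is a domain. An idempotent endomorphism of the reduction of $E_w$ lifts to $\hat A$. As the $h(\varepsilon)$ are distinct, the lift is $\sum_{\varepsilon\in\Sigma}U_\varepsilon$ for some $\Sigma\subset\{\pm\}^g$. Its coefficients lie in $\hat A\cap\operatorname{Frac}A=A_\pp$, so it is $d$-regular whenever $\theta_d\in\pp$.

Given $j<g$, write $m_j=a_id_i$ and apply Lemma \ref{poles} with $d=d_i$. Multiplying the lift by $U_{\sigma,\tau}+U_{\sigma,-\tau}$ shows that $\Sigma$ is stable under reversing all signs after the $j$-th. These reversals generate a transitive group. Hence the lift is $0$ or $E_w$.
\end{proof}

Write $Y(w)$ for the image of $E_w$ over $\Bbbk$, and call $Y(w)$ a fold when $w$ is one. For a run $w$, the space $\Hom(\one,Y(w))$ has the same dimension as it has generically. It is therefore non-zero exactly when $m_0-m_1-\dots-m_g=1$, that is, when $w$ is a fold. In that case it is spanned by one morphism $\eta$.

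\begin{lem}\label{depth}
Let $P=Y(sts\cdots s)$ be a fold of depth $d$, and let $C=Y(sts\cdots)$ have $h$ letters. Then $\eta\otimes\id\colon C\to P\otimes C$ is split injective if and only if $h\ge d$. The left-right mirror statement also holds.
\end{lem}
\begin{proof}
Let $J$ be the image of $J_d$. Then $P$ is the top summand of $J\otimes J^*$. Since $\Hom(\one,J\otimes J^*)\cong\End(J)=\Bbbk$, the coevaluation is a multiple of $\eta$. The snake relation shows that $\eta\otimes\id_J$ splits. If $h\ge d$, then $C$ is a summand of $J\otimes C'$ for some $C'$, so $\eta\otimes\id_C$ splits.

Conversely, suppose that the map splits and $h<d$. Then $C$ is a summand of $J\otimes J^*\otimes C$, and this remains true over $\hat A$. Closing an endomorphism of the latter object on the right gives an element of $[d]\hat A$, because closing $J^*\otimes C$ leaves a multiple of $J_d$. The same therefore holds for endomorphisms of $C$. But $rJ_h$ is such an endomorphism for some product $r$ of the $[k]$ with $k<h$, and its closure is $\pm r[h]$. As $[d]\hat A\cap A_\pp=[d]A_\pp$, the prime $\theta_d$ of $A_\pp$ divides $r[h]$. This is false.

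The mirror statement follows because left-right reflection preserves top summands.
\end{proof}

\subsection{Proof of Theorem \ref{universal}}
\begin{proof}
Integrality follows from Proposition \ref{dihedral}. We must show that $Y(w)$ decomposes if and only if $w$ has a zigzag.

\smallskip\noindent\emph{A zigzag gives a summand.} Let $P$ and $P'$ be its folds, of depths $d$ and $d'$, with morphisms $\eta$ and $\eta'$. Let $R$ be the product of the objects attached to the runs between them, with $R=\one$ if there are none. By the two symmetries, $Y(w)$ has consecutive tensor factors
\[
C'\otimes R^*\otimes P\otimes R\otimes P'\otimes R^*\otimes C .
\]
Here $C'$ is a run with the label of $P'$ and at least $d'$ letters, and $C$ is a run with the label of $P$ and at least $d$ letters. Omitting $\otimes$, consider
\[
C'R^*C\to C'R^*PC\to C'R^*PRP'R^*C\to C'P'R^*C\to C'R^*C .
\]
The first map is a section of $\overline\eta\otimes\id_C$, and the last is a retraction of $\id_{C'}\otimes\eta'$. Both exist by Lemma \ref{depth}. The second map inserts $\one\to RR^*\to RP'R^*$, using $\eta'$. The third applies $R^*PR\to R^*R\to\one$, using $\overline\eta$. By the snake relation the composite is the identity. So $Y(w)$ has a non-zero summand that factors through a shorter word, in addition to its top summand.

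\smallskip\noindent\emph{A summand gives a zigzag.} Suppose that $Y(w)$ decomposes. It then contains the top summand of a shorter word $u$. So there are diagrams $f\colon w\to u$ and $f'\colon u\to w$ such that the identity has non-zero coefficient in $\varphi=E_ufE_wf'E_u$.

Draw $\varphi$ in a rectangle with one box for each run. The boxes $Y_1,\dots,Y_N$ of $w$ lie on the middle line. The boxes $C_1,\dots,C_M$ of $u$ lie on the bottom edge, and again on the top edge. Each box stands for an indecomposable object, by Proposition \ref{dihedral}. Consider the connected components of the union of boxes and strands. All strands of a component have the same label, so neighbouring boxes lie in different components.

First, every component meets the top or bottom edge. Otherwise choose one that does not and that encloses no other component, and take a box $Y_j$ in it. The middle line joins each side of $Y_j$ to another component or to a side of the rectangle. So both sides of $Y_j$ lie on the outer face of our component. Cutting through $Y_j$ then exhibits the value of the component as a composite $\one\to Y_j\to\one$. This is zero, since $Y_j$ is indecomposable and not isomorphic to $\one$. It would follow that $\varphi=0$.

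As the identity occurs in $\varphi$, the two copies of $C_i$ lie in one component $\Gamma_i$. Consecutive $\Gamma_i$ have different labels, so by planarity $\Gamma_1,\dots,\Gamma_M$ are distinct and ordered from left to right. There are no other components. Thus $\varphi=\varphi_1\otimes\dots\otimes\varphi_M$, where $\varphi_i\in\End(C_i)$ is the value of $\Gamma_i$. Each $\varphi_i$ has non-zero identity coefficient, so it is invertible.

The segment of the middle line between two neighbouring boxes crosses no strand. It therefore joins some $\Gamma_i$ to $\Gamma_{i+1}$, and lies to the right of the former and to the left of the latter. Likewise the first segment ends on the left of $\Gamma_1$, and the last starts on the right of $\Gamma_M$. So a box $Y_j$ in $\Gamma_i$ is of one of two kinds.
\begin{enumerate}
\item Its two sides face opposite sides of $\Gamma_i$. Then an arc from the left of $\Gamma_i$ to its right meets $\Gamma_i$ only in $Y_j$. Hence $\varphi_i$ factors through $Y_j$ or $Y_j^*$, according to the direction of crossing. By indecomposability, the run $w_j$ is the $i$-th run of $u$, read in that direction.
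\item Its two sides face the same side of $\Gamma_i$. Then a closed curve on that side meets $\Gamma_i$ only in $Y_j$. Up to rotation it encloses a non-zero morphism $\one\to Y_j$. So $Y_j$ is a fold, say of depth $d$, and $\varphi_i$ factors through $\eta\otimes\id_{C_i}$ or $\id_{C_i}\otimes\eta$. By Lemma \ref{depth}, $C_i$ has at least $d$ letters. Thus $w_j$ is read by entering the $i$-th run of $u$ from that side, turning at the $d$-th letter, and returning.
\end{enumerate}

Concatenating these readings, we see that $w$ is read along a walk with unit steps on the letters of $u$. The walk goes from the first letter to the last, and turns only at midpoints of folds of $w$. Since $w$ is longer than $u$, it turns at least twice.

We finish with an argument familiar from flat paper folding. Choose consecutive turning times $a<b$ with $b-a$ minimal. The monotone stretch ending at $a$ has length at least $b-a$: this holds by minimality, unless it is the first stretch, in which case it starts at the first letter of $u$. The same applies to the stretch starting at $b$. Hence the walk, and with it the word $w$, is symmetric about $a$ and about $b$ up to distance $b-a$. So $(a,b)$ is a zigzag.
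\end{proof}

\end{document}
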